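\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ccof}{\cC_{\mathrm{cof}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\NR}{\mathrm{N}^{\mathrm{R}}}
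\newcommand{\KK}{\mathrm{KK}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cto}{\rightarrowtail}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Localization of Cofibration Categories without Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Land, Nikolaus and Szumi{\l}o showed that a cofibration category with good cylinders has the same $\infty$-categorical localization as its subcategory of cofibrations. We remove the hypothesis on cylinders, weaken the remaining axioms and allow $\infty$-categories. When not all objects are cofibrant, we find the exact condition under which the comparison is still an equivalence; for a model category it says that every fibrant object is cofibrant. As an application, we obtain the $\infty$-category of $\KK$-theory from injective $*$-homomorphisms alone.
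\end{abstract}

\maketitle

Let $\cC$ be an $\infty$-category with two subcategories $w\cC$ and $c\cC$, each containing all equivalences, whose morphisms are called \emph{weak equivalences} and \emph{cofibrations}. If the weak equivalences satisfy 2-out-of-3, we call $(\cC,w\cC,c\cC)$ a \emph{triple}. Morphisms in the intersection $wc\cC$ are \emph{acyclic cofibrations}. If $\cC$ has an initial object $\emptyset$, then $X$ is \emph{cofibrant} if $\emptyset\to X$ is a cofibration, and $\Ccof$ denotes the full subcategory of cofibrant objects. We consider three conditions at an object $X$.
\begin{itemize}
\item[(A)] \emph{Amalgamation.} Any two cofibrations $X\cto Y$ and $X\cto Z$ have a pushout in $\cC$, and both maps $Y\to Y\sqcup_XZ$ and $Z\to Y\sqcup_XZ$ are cofibrations.
\item[(F)] \emph{Factorization.} Every morphism with source $X$ is a cofibration followed by a weak equivalence.
\item[(S)] \emph{Stability.} If $X\cto Y$ in (A) is acyclic, then so is $Z\cto Y\sqcup_XZ$.
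\end{itemize}
All three hold at every object of a model category. They also hold at every object of a cofibration category, by which we mean the dual of a category of fibrant objects in the sense of Brown \cite{Brown}; there (F) is Brown's factorization lemma. Our first result needs only two of them.

\begin{Thm}\label{main}
Let $\cC$ be a triple with an initial object which satisfies \textup{(A)} and \textup{(F)} at every cofibrant object. Then the inclusion induces an equivalence of $\infty$-categories
\[ c\Ccof[wc^{-1}]\xrightarrow{\ \simeq\ }\cC[w^{-1}]. \]
In particular, $c\cC[wc^{-1}]\simeq\cC[w^{-1}]$ for every cofibration category $\cC$.
\end{Thm}

Here and below, localizations are taken in $\infty$-categories, ordinary categories are identified with their nerves, and we work in a universe in which the categories at hand are small. All statements have duals for fibrations.

The second result describes what happens if we keep the objects that are not cofibrant. An under-category $\cC_{X/}$ is regarded as a triple by means of the forgetful functor to $\cC$.

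\begin{Thm}\label{sharp}
Let $\cC$ be a triple which satisfies \textup{(A)}, \textup{(F)} and \textup{(S)} at every object.
\begin{enumerate}
\item For every object $X$, the canonical functors
\[ \bigl(c\cC[wc^{-1}]\bigr)_{X/}\longleftarrow (c\cC)_{X/}[wc^{-1}]\longrightarrow \cC_{X/}[w^{-1}] \]
are equivalences.
\item If $\cC$ has an initial object, then the following are equivalent.
\begin{enumerate}
\item The functor $c\cC[wc^{-1}]\to\cC[w^{-1}]$ is an equivalence of $\infty$-categories.
\item This functor induces an equivalence of homotopy categories.
\item Every object admits an acyclic cofibration to a cofibrant object.
\end{enumerate}
\end{enumerate}
\end{Thm}

The closest earlier result is due to Land, Nikolaus and Szumi{\l}o \cite[Theorem 1]{LNS}. They prove Theorem~\ref{main} for ordinary cofibration categories with \emph{good cylinders}. This means that there is a cylinder functor $I$ for which $IX\sqcup_{X\sqcup X}(Y\sqcup Y)\to IY$ is a cofibration whenever $X\to Y$ is one. We are not aware of a later version of their theorem without this hypothesis, which is not automatic (Proposition~\ref{nocyl}). Theorem~\ref{main} asks for no functoriality, for no pushouts along maps other than cofibrations, and for no compatibility between pushouts and weak equivalences. It therefore applies to all $\infty$-categories with weak equivalences and cofibrations in the sense of Cisinski \cite[Section 7.4]{Cisinski}, and also to several familiar triples that are not cofibration categories.

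As in \cite{LNS}, we compare classification diagrams degree by degree. In degree zero, and in the presence of a cylinder functor, this comparison goes back to Waldhausen \cite[Section 1.6]{Waldhausen}. Schlichting \cite[Appendix A]{Schlichting} removed cylinder functors from Waldhausen's theorems by factoring diagrams indexed by finite posets, and we borrow this device. The point that makes it work in all degrees is Lemma~\ref{cells}: a map out of a diagram of cofibrations can be factored within diagrams of cofibrations, even if its source is not Reedy cofibrant.

We postpone both proofs to the last two sections and turn to consequences. The first one extends \cite[Proposition 2]{LNS} for combinatorial targets, and is deduced in the same way. A superscript $w$ indicates functors that invert the weak equivalences of their source.

\begin{Prop}\label{extension}
Let $\cC$ be as in Theorem~\ref{main}, with all objects cofibrant.
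\begin{enumerate}
\item For every $\infty$-category $\cE$, restriction $\Fun^w(\cC,\cE)\to\Fun^w(c\cC,\cE)$ is an equivalence.
\item Suppose that $\cC$ is a small ordinary category and $\cM$ is a combinatorial model category. Then restriction gives a bijection between functors $\cC\to\cM$ and functors $c\cC\to\cM$ that preserve weak equivalences, both taken up to zig-zags of natural weak equivalences.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (1) is Theorem~\ref{main} combined with the universal property of localization. For a small category $\cA$, the localization of $\Fun(\cA,\cM)$ at the levelwise weak equivalences is $\Fun(\cA,\cM[w^{-1}])$ by \cite[Proposition 1.3.4.25]{HA}. In a model category, a map that becomes invertible in the localization is a weak equivalence, and objects that become equivalent are connected by a zig-zag of weak equivalences. Hence the two sets in (2) are the sets of equivalence classes of objects on the two sides of (1), for $\cE=\cM[w^{-1}]$.
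\end{proof}

\section*{Applications}

\subsection*{Model categories}
Model categories are not assumed to have functorial factorizations. We use the term \emph{left fibration} up to equivalence, so it means a functor that induces equivalences on all under-categories.

\begin{Cor}\label{model}
Let $\cM$ be a model category and let $q\colon c\cM[wc^{-1}]\to\cM[w^{-1}]$ be induced by the inclusion.
\begin{enumerate}
\item The functor $q$ is an equivalence if and only if every fibrant object of $\cM$ is cofibrant.
\item The functor $q$ is a left fibration if and only if $\cM$ is left proper. In that case it is classified by
\[ Y\longmapsto \colim_{X\in(c\cM)^{\op}}\Map_{\cM[w^{-1}]}(X,Y). \]
\end{enumerate}
\end{Cor}

\begin{proof}
(1) If all fibrant objects are cofibrant, then fibrant replacements verify condition (c) of Theorem~\ref{sharp}. Conversely, an acyclic cofibration with fibrant source has a retraction. So (c) makes every fibrant object a retract of a cofibrant one, and hence cofibrant.

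(2) Put $\cE=c\cM[wc^{-1}]$ and $\cL=\cM[w^{-1}]$. For each $X$ we have a commutative square
\[
\begin{tikzcd}
(c\cM)_{X/}[wc^{-1}]\ar[r,"\simeq"]\ar[d,"\simeq"'] & \cM_{X/}[w^{-1}]\ar[d]\\
\cE_{X/}\ar[r] & \cL_{X/}
\end{tikzcd}
\]
with equivalences as marked, by Theorem~\ref{sharp}. Thus $q$ is a left fibration if and only if the right vertical functor is an equivalence for all $X$. This is a form of Rezk's characterization of left properness, see Lemma~\ref{proper} below. Any left fibration $q\colon\cE\to\cL$ is classified by the left Kan extension of the terminal functor along $q$, which is $Y\mapsto\colim_{X\in\cE^{\op}}\Map_\cL(qX,Y)$. The stated formula follows because localization functors are cofinal \cite[Proposition 7.1.10]{Cisinski}.
\end{proof}

For example, in the Quillen model structure on topological spaces the Serre fibrations recover the $\infty$-category of spaces, but the cofibrations do not. The Kan fibrations of simplicial sets do not recover it either, since $\Delta^1$ is cofibrant but not fibrant. Their localization is a right fibration over the $\infty$-category of spaces.

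\begin{Rmk}
The condition in (1) is weaker than cofibrancy of all objects. The poset $0<1<2$ has a model structure in which all maps are weak equivalences, $0\to1$ is the only map that is not a cofibration, and $0\to1$ is the only fibration that is not an identity. Its only fibrant object $2$ is cofibrant, while $1$ is not.
\end{Rmk}

\subsection*{Embeddings of $C^*$-algebras and of groups}
Let $\KK_\infty$ be the localization of the category of separable $C^*$-algebras at the $\KK$-equivalences \cite[Definition 3.2]{LN}.

\begin{Cor}\label{kk}
The localization of the category of separable $C^*$-algebras and injective $*$-homomorphisms at the injective $\KK$-equivalences is equivalent to $\KK_\infty$, via the inclusion.
\end{Cor}

\begin{proof}
Take the injective $*$-homomorphisms as cofibrations. The zero algebra is initial and all objects are cofibrant. Pushouts are full amalgamated free products. If $D\to A$ and $D\to B$ are injective, then $A$ and $B$ embed into $A*_DB$, see \cite{Blackadar} or \cite[Theorem 4.2]{Pedersen}. This is (A). For (F), factor $f\colon A\to B$ as
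\[ A\longrightarrow B\oplus(A\otimes\cO_2)\longrightarrow B, \]
where $\cO_2$ is the Cuntz algebra, the first map is the injection $a\mapsto(f(a),a\otimes1)$ and the second is the projection. The identity of $\cO_2$ is homotopic to $x\mapsto s_1xs_1^*+s_2xs_2^*$ \cite{Cuntz}. Hence the class of the identity of $A\otimes\cO_2$ equals twice itself, so $A\otimes\cO_2$ is $\KK$-contractible and the projection is a $\KK$-equivalence. Now apply Theorem~\ref{main}.
\end{proof}

\begin{Cor}\label{groups}
The localization of the category of groups at the maps inducing isomorphisms on integral homology is unchanged if one allows only injective homomorphisms.
\end{Cor}

\begin{proof}
Take the injective homomorphisms as cofibrations. Condition (A) is the normal form theorem for amalgamated products. Every group $G$ embeds into an acyclic group $K$ \cite{BDH}. So a homomorphism $G\to H$ factors as $G\cto H\times K\to H$, and the projection is a homology isomorphism by the K\"unneth theorem.
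\end{proof}

Neither triple is a cofibration category. The pushout of the diagonal embedding $\mathbb{C}^2\to M_2(\mathbb{C})$ along a projection $\mathbb{C}^2\to\mathbb{C}$ is $\mathbb{C}\to0$. The pushout of an embedding $C_2\times C_2\to A_5$ along a projection to $C_2$ is $C_2\to1$.

\subsection*{Submersions}
We consider second countable Hausdorff smooth manifolds without boundary.

\begin{Cor}\label{manifolds}
The localization of the category of manifolds and smooth maps at the homotopy equivalences is unchanged if one allows only submersions.
\end{Cor}

\begin{proof}
We use the dual of Theorem~\ref{main}. The map from any manifold to the point is a submersion, and pullbacks of submersions exist and are submersions. Given $f\colon M\to N$, let $U\subset M\times N$ be an open tubular neighbourhood of its graph. Then $f$ is the homotopy equivalence $M\to U$ followed by the submersion $U\to N$.
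\end{proof}

In this example even the dual of (S) fails: the pullback of $(0,1)\to\mathbb{R}$ along $(2,3)\to\mathbb{R}$ is empty.

\subsection*{A cofibration category without good cylinders}
The next example only serves to show that the last sentence of Theorem~\ref{main} is not covered by \cite{LNS}. Its weak equivalences are of the kind used in Thomason's cofinality theorem \cite[1.10.1]{TT}.

\begin{Prop}\label{nocyl}
Let $\cC$ be the category of coherent sheaves on the projective line over a field. Let the cofibrations be the monomorphisms, and let the weak equivalences be all maps between sheaves of equal Euler characteristic $\chi$. Then $\cC$ is a cofibration category that does not have good cylinders.
\end{Prop}

\begin{proof}
The 2-out-of-3 property is clear, and all objects are cofibrant. Monomorphisms are stable under pushout with unchanged cokernel, so acyclic cofibrations are stable under pushout too. A map $f\colon X\to Y$ factors as $(\id,f,0)\colon X\cto X\oplus Y\oplus\cO(m)$ followed by the projection to $Y$, which is a weak equivalence if $m+1=-\chi(X)$. Thus $\cC$ is a cofibration category.

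Suppose that $I$ is a good cylinder functor, and put $\Sigma X=IX/(X\oplus X)$. Then $\chi(\Sigma X)=-\chi(X)$. For a monomorphism $X\to Y$, dividing the monomorphism $IX\sqcup_{X\oplus X}(Y\oplus Y)\to IY$ by $Y\oplus Y$ shows that $\Sigma X\to\Sigma Y$ is a monomorphism. Applied to $\cO(-n)\to\cO$, this gives
\[ n-1=\chi(\Sigma\cO(-n))\le\dim H^0(\Sigma\cO(-n))\le\dim H^0(\Sigma\cO) \]
for all $n\ge0$, which is impossible.
\end{proof}

\section*{The proof of Theorem~\ref{main}}

A \emph{relative $\infty$-category} is an $\infty$-category $\cD$ with a subcategory $w\cD$ containing all equivalences. Let $w(\cD^{[k]})\subset\Fun([k],\cD)$ be the subcategory of all diagrams and levelwise weak equivalences. Write $|\cA|$ for the classifying space of an $\infty$-category $\cA$. The \emph{classification diagram} of $\cD$ is the simplicial space
\[ \NR_k\cD=|w(\cD^{[k]})|. \]
An $\infty$-category $\cL$ with only the equivalences as weak equivalences gives the complete Segal space $\NR_k\cL=\Map([k],\cL)$. This functor from $\infty$-categories to simplicial spaces is fully faithful, and we write $\ac$ for its left adjoint. We will use the following two theorems.
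\begin{itemize}
\item \emph{Mazel-Gee's theorem} \cite[Theorem 3.8]{MG}, see also \cite[Theorem 1.1]{AC25}. The natural functor $\cD\to\ac(\NR\cD)$ exhibits its target as $\cD[w^{-1}]$.
\item \emph{Quillen's Theorem A} \cite[Theorem 4.1.3.1 and Proposition 4.1.1.3]{HTT}. A functor $i\colon\cA\to\cB$ induces an equivalence $|\cA|\to|\cB|$ if all comma categories $i/b=\cA\times_\cB\cB_{/b}$ are weakly contractible, or if all comma categories $b/i$ are.
\end{itemize}
These two results are combined in the same way in \cite[Appendix B]{CC}. By the first, Theorem~\ref{main} is a consequence of the following statement, which generalizes \cite[Theorem 10]{LNS}.

\begin{Thm}\label{levelwise}
Under the hypotheses of Theorem~\ref{main}, the map $\NR(c\Ccof)\to\NR\cC$ is a levelwise equivalence.
\end{Thm}

For the rest of this section $\cC$ satisfies these hypotheses. Recall that a span in a functor category has a pushout, computed levelwise, as soon as the levelwise pushouts exist \cite[Corollary 5.1.2.3]{HTT}.

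\begin{Def}
Let $P$ be a finite poset. A diagram $P\to\cC$ is a \emph{$c$-diagram} if it factors through $c\Ccof$, that is, if its values are cofibrant and its structure maps are cofibrations.
\end{Def}

\begin{Lemma}\label{sums}
Two $c$-diagrams $Y,Z\colon P\to\cC$ have a coproduct. It is a $c$-diagram, and both inclusions are levelwise cofibrations.
\end{Lemma}

\begin{proof}
Existence and the last claim follow from (A) at $\emptyset$. For $q\le r$, the map $Y_q\sqcup Z_q\to Y_r\sqcup Z_q$ is the pushout of the cofibration $Y_q\cto Y_r$ along the cofibration $Y_q\cto Y_q\sqcup Z_q$. So it is a cofibration by (A). The same holds for $Y_r\sqcup Z_q\to Y_r\sqcup Z_r$, and hence for the composite.
\end{proof}

The next lemma is a variant of the usual factorization of direct diagrams, compare \cite[Chapter 9]{RB}. The latching objects of a $c$-diagram need not exist, so we attach one cell at a time.

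\begin{Lemma}\label{cells}
Let $P$ be a finite poset, $A\colon P\to\cC$ a $c$-diagram and $B\colon P\to\cC$ any diagram. Every morphism $A\to B$ factors as $A\to T\to B$, where $T$ is a $c$-diagram, $A\to T$ is a levelwise cofibration and $T\to B$ is a levelwise weak equivalence.
\end{Lemma}

\begin{proof}
List the elements $p_1,\dots,p_n$ of $P$ so that $p_i\le p_j$ implies $i\le j$. We construct $c$-diagrams and levelwise cofibrations $A=T^0\to T^1\to\dots\to T^n$ over $B$ such that $T^j\to B$ is a weak equivalence at $p_1,\dots,p_j$. Then $T=T^n$ is as required.

Suppose that $S=T^{j-1}$ has been constructed, and put $p=p_j$. By (F), the map $S_p\to B_p$ factors as a cofibration $S_p\cto U$ followed by a weak equivalence $U\to B_p$. Evaluation at $p$ has a left adjoint $p_!$, with $(p_!V)_q=V$ for $q\ge p$ and $(p_!V)_q=\emptyset$ otherwise. The factorization transposes to a commutative square
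\[
\begin{tikzcd}
p_!S_p\ar[r]\ar[d] & S\ar[d]\\
p_!U\ar[r] & B
\end{tikzcd}
\]
in $\Fun(P,\cC)$. At $q\ge p$, the span in this square consists of the two cofibrations $S_p\cto U$ and $S_p\cto S_q$. At any other $q$, its left leg is the identity of $\emptyset$. By (A) the span has a pushout $T^j$, which maps to $B$ and has values
\[ T^j_q=\begin{cases}S_q\sqcup_{S_p}U&\text{if }q\ge p,\\ S_q&\text{otherwise.}\end{cases} \]
Moreover $S\to T^j$ is a levelwise cofibration, so the values of $T^j$ are cofibrant.

Let $q\le r$. If $q\ge p$, then by pasting of pushouts $T^j_q\to T^j_r$ is the pushout of the cofibration $S_q\cto S_r$ along the cofibration $S_q\cto T^j_q$. It is thus a cofibration by (A). If $q\not\ge p$, it is the composite of the cofibrations $S_q\cto S_r\cto T^j_r$. So $T^j$ is a $c$-diagram.

Finally, $T^j_p\to B_p$ is the weak equivalence $U\to B_p$. For $i<j$ we have $p_i\not\ge p$, so the map to $B$ has not changed at $p_i$.
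\end{proof}

\begin{Lemma}\label{posets}
Let $\cR$ be a non-empty $\infty$-category such that every functor from a non-empty finite poset to $\cR$ is null-homotopic on classifying spaces. Then $\cR$ is weakly contractible.
\end{Lemma}

\begin{proof}
Regard $\cR$ as a simplicial set. Since $\cR\to\mathrm{Ex}^\infty\cR$ is a weak equivalence to a Kan complex \cite[Section III.4]{GJ}, every map $S^n\to|\cR|$ with $n\ge0$ is represented up to homotopy by a simplicial map $\mathrm{sd}^m\partial\Delta^{n+1}\to\cR$ for some $m\ge1$. The source of this map is the nerve of a finite poset. Thus all maps from spheres to $|\cR|$ are null-homotopic.
\end{proof}

Let $i_k\colon w((c\Ccof)^{[k]})\to w(\cC^{[k]})$ be the inclusion. Its source consists of the $c$-diagrams and the levelwise acyclic cofibrations. For $X\colon[k]\to\cC$, put $\cR(X)=i_k/X$. This is the subcategory of $\Fun([k],\cC)_{/X}$ whose objects are the levelwise weak equivalences $Y\to X$ with $Y$ a $c$-diagram. Its morphisms are the levelwise cofibrations over $X$, since these are automatically acyclic by 2-out-of-3.

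\begin{Lemma}\label{resolutions}
The $\infty$-category $\cR(X)$ is weakly contractible.
\end{Lemma}

\begin{proof}
Lemma~\ref{cells}, applied to $\emptyset\to X$, provides an object $Z\to X$ of $\cR(X)$. Let $P$ be a finite poset and let $\pr\colon P\times[k]\to[k]$ be the projection. Under the equivalence
\[ \Fun\bigl(P,\Fun([k],\cC)_{/X}\bigr)\simeq\Fun(P\times[k],\cC)_{/\pr^*X}, \]
functors $P\to\cR(X)$ correspond to levelwise weak equivalences $Y\to\pr^*X$ with $Y$ a $c$-diagram on $P\times[k]$. Natural transformations of such functors correspond to levelwise cofibrations over $\pr^*X$.

Given such a $Y$, we use the coproduct trick from Brown's factorization lemma, which also appears in \cite[Lemma 13]{LNS}. By Lemma~\ref{sums}, $Y\sqcup\pr^*Z$ is a $c$-diagram. Lemma~\ref{cells} factors its map to $\pr^*X$ as
\[ Y\sqcup\pr^*Z\longrightarrow T\longrightarrow\pr^*X. \]
Then $T$ is another functor $P\to\cR(X)$, and $Y\to T\leftarrow\pr^*Z$ are levelwise cofibrations over $\pr^*X$. So $Y$ is connected to the constant functor at $Z$ by two natural transformations, and Lemma~\ref{posets} applies.
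\end{proof}

\begin{proof}[Proof of Theorems~\ref{levelwise} and~\ref{main}]
By Lemma~\ref{resolutions} and Theorem A, the map $|i_k|$ is an equivalence for every $k$. This is Theorem~\ref{levelwise}. Applying $\ac$ and Mazel-Gee's theorem gives Theorem~\ref{main}.
\end{proof}

\section*{The proof of Theorem~\ref{sharp}}

We need two further standard results.
\begin{itemize}
\item \emph{Rezk's theorem} \cite[Theorem 7.7]{Rezk01}. Let $S$ be a Segal space and $T$ a complete Segal space. A map $S\to T$ is inverted by $\ac$ if and only if it is a Dwyer--Kan equivalence. This means that $S_0\to T_0$ is surjective on $\pi_0$ and that $S_1\to T_1\times_{T_0^2}S_0^2$ is an equivalence. By the Segal conditions, $S_n\simeq T_n\times_{T_0^{n+1}}S_0^{n+1}$ then holds for all $n$.
\item \emph{Quillen's Theorem B.} Let $\cA\to\cB$ be a cartesian fibration whose transport functors induce equivalences on classifying spaces. Then $|\cB'\times_\cB\cA|\simeq|\cB'|\times_{|\cB|}|\cA|$ for every functor $\cB'\to\cB$.
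\end{itemize}
To obtain Theorem B in this form, note that $|\cA|$ is the colimit of $b\mapsto|\cA_b|$ \cite[Section 3.3.4]{HTT}. This functor factors through $|\cB|$, so $|\cA|\to|\cB|$ has fibres $|\cA_b|$. The same holds for the pullback to $\cB'$, and one compares fibres.

Deducing Segal conditions from Theorem B is a familiar method, see for instance \cite{LMG,AC26}. We use it to commute localization with under-categories.

\begin{Lemma}\label{slices}
Let $\cD$ be a relative $\infty$-category. Suppose that, for every weak equivalence $v\colon X\to X'$, the functor $v^*\colon\cD_{X'/}\to\cD_{X/}$ induces a levelwise equivalence of classification diagrams. Then $\NR\cD$ is a Segal space, and $\cD_{X/}[w^{-1}]\to\cD[w^{-1}]_{X/}$ is an equivalence for every $X$.
\end{Lemma}

\begin{proof}
Put $\cD_n=w(\cD^{[n]})$ and $S=\NR\cD$. Evaluation at $0$ is a cartesian fibration $\cD_{n+1}\to\cD_0$. Indeed, the cartesian lift of $v\colon X\to X'$ at a diagram $X'\to Y_0\to\dots\to Y_n$ has source $X\to Y_0\to\dots\to Y_n$, and its components are $v$ and the identities of the $Y_i$. The fibre over $X$ is $w((\cD_{X/})^{[n]})$ and transport along $v$ is $v^*$. So Theorem B applies.

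Pulling back along the evaluation $\cD_1\to\cD_0$ at $1$ yields $\cD_{n+2}$. Hence $S_{n+2}\simeq S_1\times_{S_0}S_{n+1}$ for all $n\ge0$, and $S$ is a Segal space. Pulling back along $\{X\}\to\cD_0$ shows that the natural map
\[ \NR_n(\cD_{X/})\longrightarrow (S_{X/})_n:=\{X\}\times_{S_0}S_{n+1} \]
is an equivalence. The simplicial space $S_{X/}$ is again a Segal space, because $(S_{X/})_n\simeq(S_{X/})_0\times_{S_0}S_n$.

Now let $\cL=\cD[w^{-1}]$ and $T=\NR\cL$, so that likewise $\NR(\cL_{X/})\simeq T_{X/}$. By the theorems of Mazel-Gee and Rezk, $S\to T$ is a Dwyer--Kan equivalence. Taking fibres over the first vertex in $S_{n+1}\simeq T_{n+1}\times_{T_0^{n+2}}S_0^{n+2}$ gives
\[ (S_{X/})_n\simeq(T_{X/})_n\times_{T_0^{n+1}}S_0^{n+1}. \]
The case $n=0$ shows that $(S_{X/})_0\to(T_{X/})_0$ is surjective on $\pi_0$. The cases $n=0$ and $n=1$ together give the second condition for $S_{X/}\to T_{X/}$ to be a Dwyer--Kan equivalence. By naturality, this map is the one induced by $\cD_{X/}\to\cL_{X/}$ on classification diagrams. Applying $\ac$ finishes the proof.
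\end{proof}

From now on $\cC$ is as in Theorem~\ref{sharp}. The triple $\cC_{X/}$ has the initial object $\id_X$. It satisfies (A) and (F), since its pushouts are computed in $\cC$. Its subcategory of cofibrant objects and cofibrations is $(c\cC)_{X/}$. So the results of the previous section apply to the inclusion
\[ j_X\colon(c\cC)_{X/}\longrightarrow\cC_{X/}. \]

\begin{Lemma}\label{cobase}
Let $f\colon X\to X'$ be a morphism such that, for every cofibration $X\cto Y$, the pushout $Y\sqcup_XX'$ exists and $Y\to Y\sqcup_XX'$ is a weak equivalence. Then $f^*\colon\cC_{X'/}\to\cC_{X/}$ induces a levelwise equivalence of classification diagrams.
\end{Lemma}

\begin{proof}
Pushout along $f$ defines a functor $f_!\colon(c\cC)_{X/}\to\cC_{X'/}$ and a natural weak equivalence $\eta\colon j_X\to f^*f_!$. By 2-out-of-3, $f_!$ preserves weak equivalences. Fix $k$. Then $\eta$ gives a homotopy between $\NR_k(j_X)$ and $\NR_k(f^*)\circ\NR_k(f_!)$. The former is an equivalence by Theorem~\ref{levelwise}, so it is enough to show that $\NR_k(f_!)$ is one.

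Let $Z\colon[k]\to\cC_{X'/}$ and $Y\colon[k]\to(c\cC)_{X/}$. The universal property of the pushout gives an equivalence $\Map(f_!Y,Z)\simeq\Map(j_XY,f^*Z)$, natural in $Y$. Since $\eta$ is a weak equivalence, it matches levelwise weak equivalences on both sides. Hence the comma category over $Z$ of the functor
\[ f_!\colon w\bigl(((c\cC)_{X/})^{[k]}\bigr)\longrightarrow w\bigl((\cC_{X'/})^{[k]}\bigr) \]
is equivalent to $\cR(f^*Z)$, formed in the triple $\cC_{X/}$. This is weakly contractible by Lemma~\ref{resolutions}, and we conclude by Theorem A.
\end{proof}

\begin{Lemma}\label{cofinal}
Suppose that $\cC$ has an initial object and that every object admits an acyclic cofibration to a cofibrant object. Then $\NR(c\Ccof)\to\NR(c\cC)$ is a levelwise equivalence.
\end{Lemma}

\begin{proof}
Fix $X\colon[k]\to c\cC$. Let $\cA$ be the under-category of $X$ in $w((c\cC)^{[k]})$. Its objects are the levelwise acyclic cofibrations $X\to Z$, where $Z$ is a diagram of cofibrations. Let $\cA'\subset\cA$ be the full subcategory on those $Z$ whose values are cofibrant. By Theorem A it suffices to show that $\cA'$ is weakly contractible. As $\cA$ has an initial object, we need only show that $|\cA'|\to|\cA|$ is an equivalence.

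Choose an acyclic cofibration $X_0\cto U$ with $U$ cofibrant, and regard $X_0$ and $U$ as constant diagrams. For $Z\in\cA$, the composite $X_0\to X\to Z$ is a levelwise cofibration. So by (A) we can form
\[ \eta_Z\colon Z\longrightarrow\Phi Z:=Z\sqcup_{X_0}U, \]
naturally in $Z$, and we regard $\Phi Z$ as a diagram under $X$ through $\eta_Z$. By (S), $\eta_Z$ is a levelwise acyclic cofibration. By (A), each $U\to(\Phi Z)_i$ is a cofibration, so the values of $\Phi Z$ are cofibrant.

Let $g$ be a structure map of $Z$, or a component of a morphism $Z\to Z'$ in $\cA$. The corresponding map after applying $\Phi$ is the pushout of $g$ along a component of $\eta_Z$. It is therefore a cofibration by (A), and it is acyclic whenever $g$ is, by (S). Thus $\Phi$ is a functor $\cA\to\cA'$. The transformation $\eta$ connects both composites of $\Phi$ with the inclusion to the respective identities.
\end{proof}

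\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) The right hand functor is an equivalence by Theorem~\ref{main} for $\cC_{X/}$. Let $v\colon X\cto X'$ be an acyclic cofibration and consider the square
\[
\begin{tikzcd}
\NR((c\cC)_{X'/})\ar[r]\ar[d,"v^*"'] & \NR(\cC_{X'/})\ar[d,"v^*"]\\
\NR((c\cC)_{X/})\ar[r] & \NR(\cC_{X/}).
\end{tikzcd}
\]
The horizontal maps are levelwise equivalences by Theorem~\ref{levelwise}. So is the right vertical map, by Lemma~\ref{cobase}, whose hypothesis follows from (A) and (S). Hence so is the left vertical map. Lemma~\ref{slices}, applied to the relative $\infty$-category $(c\cC,wc\cC)$, now shows that the left hand functor in (1) is an equivalence.

(2) Assume (c). By Lemma~\ref{cofinal} and Theorem~\ref{levelwise}, $\NR(c\cC)\to\NR\cC$ is a levelwise equivalence, and this gives (a). Clearly (a) implies (b).

Assume (b). Put $\epsilon(X)=1$ if $X$ admits an acyclic cofibration $X\cto U$ to a cofibrant object, and $\epsilon(X)=0$ otherwise. Let $X\cto X'$ be a cofibration. If $\epsilon(X)=1$, then $X'\to X'\sqcup_XU$ is an acyclic cofibration by (S), and its target is cofibrant by (A). So $\epsilon(X')=1$. If $X\cto X'$ is acyclic and $\epsilon(X')=1$, then $\epsilon(X)=1$ by composition. Thus $\epsilon$ is a functor $c\cC\to[1]$ that inverts acyclic cofibrations, and it factors through the homotopy category of $c\cC[wc^{-1}]$.

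For any $X$, condition (F) at $\emptyset$ gives a weak equivalence $Y\to X$ with $Y$ cofibrant. By (b), the objects $X$ and $Y$ are isomorphic in the homotopy category of $c\cC[wc^{-1}]$. Therefore $\epsilon(X)=\epsilon(Y)=1$, which is (c).
\end{proof}

It remains to justify the description of left properness used in Corollary~\ref{model}. It is essentially due to Rezk \cite[Section 2]{Rezk02}, and we include the short deduction from the lemmas above.

\begin{Lemma}\label{proper}
A model category $\cM$ is left proper if and only if $\cM_{X/}[w^{-1}]\to\cM[w^{-1}]_{X/}$ is an equivalence for every object $X$.
\end{Lemma}

\begin{proof}
If $\cM$ is left proper, then Lemma~\ref{cobase} applies to every weak equivalence, and Lemma~\ref{slices} gives the claim.

Conversely, suppose that all these functors are equivalences, and let $f\colon X\to X'$ be a weak equivalence. Since $f$ is invertible in $\cM[w^{-1}]$, the functor $f^*\colon\cM_{X'/}\to\cM_{X/}$ induces an equivalence of localizations. It is a right Quillen functor that preserves all weak equivalences, so it is a Quillen equivalence. For the same reason, the derived unit at a cofibrant object $X\cto Y$ of $\cM_{X/}$ is represented by the unit $Y\to Y\sqcup_XX'$. This map is therefore a weak equivalence.
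\end{proof}

\begin{thebibliography}{LMG15}

\bibitem[AC25]{AC25}
K.~Arakawa and B.~Cnossen, \emph{A short proof of the universality of the relative Rezk nerve}, arXiv:2505.14123.

\bibitem[AC26]{AC26}
K.~Arakawa and B.~Cnossen, \emph{Hammock localization via Segal animae}, arXiv:2608.19870.

\bibitem[BDH80]{BDH}
G.~Baumslag, E.~Dyer, and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem[Bla78]{Blackadar}
B.~Blackadar, \emph{Weak expectations and nuclear $C^*$-algebras}, Indiana Univ. Math. J. \textbf{27} (1978), 1021--1026.

\bibitem[Bro73]{Brown}
K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem[CC24]{CC}
D.~Calaque and V.~Carmona, \emph{Algebras over not too little discs}, arXiv:2407.18192.

\bibitem[Cis19]{Cisinski}
D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Studies in Advanced Mathematics, vol. 180, Cambridge University Press, 2019.

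\bibitem[Cun81]{Cuntz}
J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. \textbf{113} (1981), 181--197.

\bibitem[GJ99]{GJ}
P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Progress in Mathematics, vol. 174, Birkh\"auser, 1999.

\bibitem[LN18]{LN}
M.~Land and T.~Nikolaus, \emph{On the relation between $K$- and $L$-theory of $C^*$-algebras}, Math. Ann. \textbf{371} (2018), 517--563.

\bibitem[LNS17]{LNS}
M.~Land, T.~Nikolaus, and K.~Szumi{\l}o, \emph{Localization of cofibration categories and groupoid $C^*$-algebras}, Algebr. Geom. Topol. \textbf{17} (2017), 3007--3020. Numbering as in arXiv:1609.03805.

\bibitem[LMG15]{LMG}
Z.~L. Low and A.~Mazel-Gee, \emph{From fractions to complete Segal spaces}, Homology Homotopy Appl. \textbf{17} (2015), 321--338.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol. 170, Princeton University Press, 2009.

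\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017, available from the author's webpage.

\bibitem[MG19]{MG}
A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. \textbf{19} (2019), 3217--3260.

\bibitem[Ped99]{Pedersen}
G.~K. Pedersen, \emph{Pullback and pushout constructions in $C^*$-algebra theory}, J. Funct. Anal. \textbf{167} (1999), 243--344.

\bibitem[RB09]{RB}
A.~Radulescu-Banu, \emph{Cofibrations in homotopy theory}, arXiv:math/0610009v4.

\bibitem[Rez01]{Rezk01}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem[Rez02]{Rezk02}
C.~Rezk, \emph{Every homotopy theory of simplicial algebras admits a proper model}, Topology Appl. \textbf{119} (2002), 65--94.

\bibitem[Sch06]{Schlichting}
M.~Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. \textbf{253} (2006), 97--134.

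\bibitem[TT90]{TT}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol. III, Birkh\"auser, 1990, 247--435.

\bibitem[Wal85]{Waldhausen}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Algebraic and geometric topology, Lecture Notes in Math., vol. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
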